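\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{The arithmetical rank of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Kronecker and Eisenbud--Evans to arbitrary families
of ideals, and use this to compute the arithmetical rank of large classes of
binomial edge ideals, for any number of rows and over any field.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simple graph on $[n]$, let $K$ be a field and let $m\geq 2$. The
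ideal $J_m(G)\subset S=K[x_{ij}: i\in[m],\ j\in[n]]$ is generated by those
$2$-minors of the matrix $(x_{ij})$ whose two columns form an edge of $G$. For
$m=2$ this is the binomial edge ideal $J_G$ of \cite{HHHKR} and \cite{Oh}; the
general case is due to Rauh \cite{R}. Ene, Herzog and Hibi \cite{EHH} computed
the depth of $S/J_G$ for block graphs, classified the closed graphs for which
$J_G$ is Cohen--Macaulay, and showed that for forests the Cohen--Macaulay and
the complete intersection property agree. The Cohen--Macaulay classification
has recently been completed by Bolognini, Macchia and Strazzanti \cite{BMS}.

This paper is concerned with the other side of the comparison: how many
equations are needed to define the variety of $J_m(G)$? The least number of
elements which generate an ideal $I$ up to radical is its {\em arithmetical
rank} $\ara I$. Bruns and Schw\"anzl \cite{BS} proved that $\ara J_m(G)=mn-3$
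when $G$ is complete. For the other graphs the computation is stated as an open
problem by Katsabekis \cite{K2}. In \cite{K1} and \cite{K2} he obtains lower
bounds, and for $m=2$ exact values in special cases, such as $K_4$ with trees
attached, or the join of two isolated vertices with a graph having at most
three edges. For $m\geq 3$ we know of no connected non-complete graph for which
the value had been determined.

Our main tool is proved in Section~1 and has nothing to do with graphs.
Theorem~\ref{family} says that if an ideal in a Noetherian algebra over a
$d$-dimensional Noetherian ring is defined by $r$ equations in every fibre,
then it is defined by $r+d$ equations. The classical theorems of Kronecker and
of Eisenbud--Evans and Storch are special cases with $r=1$.

In Sections 2 and 3 we show that the theorem of Bruns and Schw\"anzl is the
first instance of the formula
\[
\ara J_m(G)=mn-3\alpha(G),
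\]
where $\alpha(G)$ is the independence number of $G$. By Theorem~\ref{main} the
formula holds, for all $m$ and all fields, whenever the maximal cliques with at
least three free vertices cover the vertex set. No condition is imposed on the
graph induced on the remaining vertices. By Theorem~\ref{chordal} it holds for
every chordal graph once its vertices are replaced by cliques of size at least
$3\alpha$. In particular, the arithmetical rank of a Cohen--Macaulay binomial
edge ideal can exceed its height by an amount to which every maximal clique
contributes (Corollary~\ref{block}). For an arbitrary graph we prove in
Theorem~\ref{stable} that $mn-\ara J_m(G)$ becomes constant when the vertices
are replaced by large cliques. Section~4 treats the opposite extreme, graphs
with $\ara J_G=n-1$, and extends the depth formula for forests of \cite{EHH}.

We do not obtain a formula for all graphs. The smallest
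Cohen--Macaulay case we know to escape our methods is described at the end.

\section{The arithmetical rank of a family of ideals}

Kronecker's theorem states that $\ara I\leq d+1$ for any ideal $I$ in a
Noetherian ring $A$ of dimension $d$. Eisenbud and Evans \cite{EE} showed that
the same bound holds for ideals of $A[y]$; see also Storch \cite{St}. In
particular, every ideal of a polynomial ring in $N\geq 1$ variables over a
field has arithmetical rank at most $N$.

For a prime ideal $\mathfrak p$ of $A$ we denote by $\kappa(\mathfrak p)$ its
residue field. If $R$ is an $A$-algebra and $I\subset R$ an ideal, we call the
extension of $I$ to $R\otimes_A\kappa(\mathfrak p)$ the {\em fibre} of $I$ over
$\mathfrak p$. The equations we consider are not required to be homogeneous.

\begin{Theorem}\label{family}
Let $A$ be a Noetherian ring of dimension $d$, let $R$ be a Noetherian
$A$-algebra and $I\subset R$ an ideal. If all fibres of $I$ have arithmetical
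rank at most $r$, then $\ara I\leq r+d$.
\end{Theorem}

\begin{proof}
The arithmetical rank is not affected by nilpotent elements, so we may assume
that $A$ is reduced. Its total ring of fractions $Q$ is then the product of the
residue fields at the minimal primes, and $R\otimes_AQ$ is the product of the
corresponding fibre rings. Hence there are $h_1,\ldots,h_r\in I$ which generate
$I(R\otimes_AQ)$ up to radical. Since $I$ is finitely generated, there is a
non-zerodivisor $x\in A$ such that they already generate $IR_x$ up to radical.

We proceed by induction on $d$. If $x$ is a unit, which is the case when $d=0$,
there is nothing more to show. Otherwise $\dim A/(x)\leq d-1$, and the fibres
of $I(R/xR)$ are among those of $I$. Thus both $IR_x$ and $I(R/xR)$ have
arithmetical rank at most $r+d-1$, and Lemma~\ref{glue} below applies.
\end{proof}

\begin{Lemma}\label{glue}
Let $R$ be a Noetherian ring, $I\subset R$ an ideal and $x\in R$. If
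$\ara IR_x\leq r$ and $\ara I(R/xR)\leq r$, then $\ara I\leq r+1$.
\end{Lemma}

\begin{proof}
Let $X=V(I)\subset\Spec R$. Taking powers and clearing denominators, we find
$f_1,\ldots,f_r\in I$ and $h_1,\ldots,h_r\in xI$ with
\[
V(f_1,\ldots,f_r)\cap V(x)=X\cap V(x),\qquad
V(h_1,\ldots,h_r)\cap D(x)=X\cap D(x).
\]
Let $\mathfrak h=(h_1,\ldots,h_r)R_x$. Then $IR_x\subset\sqrt{\mathfrak h}$, so
after replacing each $f_i$ by a power we have $f_i\in\mathfrak h^2$. Set
$F_i=h_i-f_i\in I$ and $Y=V(F_1,\ldots,F_r)$, and let $Z=Y\setminus X$.

Modulo $x$ we have $F_i\equiv -f_i$, hence $Z\subset D(x)$. The image of
$\mathfrak h$ in $R_x/(F_1,\ldots,F_r)$ is finitely generated and equal to its
square. Therefore it is generated by an idempotent, and so $X\cap D(x)$ is open
and closed in $Y\cap D(x)$. It follows that $Z$ is closed in $D(x)$.

Let $\mathfrak z$ be the intersection of the primes in $Z$. Then
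$V(\mathfrak z)\cap D(x)=Z$ is disjoint from $X$, that is,
$x\in\sqrt{I+\mathfrak z}$. Write $x^N=g+z$ with $g\in I$ and
$z\in\mathfrak z$. No prime in $Z$ contains $x$, so none contains $g$. Hence
$V(F_1,\ldots,F_r,g)=X$.
\end{proof}

The use of an idempotent goes back to Mohan Kumar's lemma on generators of
$I/I^2$ \cite{MK}. Barile and Terai \cite{BT}, in their work on monomial
ideals, also add two systems of equations and then remove the superfluous zeros
by one more equation, in their case a determinant.

For $R=A$ and $R=A[y]$ the fibre rings are principal ideal domains, and
Theorem~\ref{family} gives the two classical results. The bound is sharp for
all $d$ and all $r\geq1$, as one sees from the ideal of all variables in
$R=A[y_1,\ldots,y_r]$ with $A=K[x_1,\ldots,x_d]$.

\section{Graphs with many free vertices}

We denote by $X(G)$ the zero set of $J_m(G)$ over the algebraic closure
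$\bar K$. It consists of the tuples $(v_1,\ldots,v_n)$ of vectors in $\bar K^m$
such that $v_i$ and $v_j$ are linearly dependent for each edge $\{i,j\}$. For
the complete graph on $k$ vertices we write $D_k$ instead of $X(K_k)$. From
\cite{BS} we shall use that, over any field,
\begin{equation}\label{bs}
\ara J_m(K_k)\leq mk-3\qquad\text{for } k\geq 2.
\end{equation}

As in \cite{BS}, lower bounds come from \'etale cohomology. We fix a prime
$\ell$ which is invertible in $K$ and write $H^i_c$ for cohomology with compact
support and coefficients in $\mathbb Z/\ell$. The standard facts needed are
contained in \cite[Chapters III and VI]{M}: the long exact sequence of a closed
subset, the K\"unneth formula, base change and the Leray spectral sequence,
Poincar\'e duality, and the vanishing of the cohomology of an affine variety
above its dimension.

\begin{Lemma}\label{cohomology}
\begin{enumerate}
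\item[{\em (a)}] If $X\subset\bar K^N$ is the zero set of $r$ polynomials, then
$H^i_c(X)=0$ for $i<N-r$.
\item[{\em (b)}] For $k\geq2$ one has $H^i_c(D_k)=0$ for $i<3$, and
$\dim H^3_c(D_k)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The complement $U$ of $X$ is smooth and is a union of $r$ affine open sets.
By Mayer--Vietoris, $H^j(U)=0$ for $j\geq N+r$, and by duality
$H^{i+1}_c(U)=0$ for $i<N-r$. Now use the exact sequence
$H^i_c(\bar K^N)\to H^i_c(X)\to H^{i+1}_c(U)$.

(b) The vanishing follows from (a) and (\ref{bs}). Let $E$ be the sum of $k$
copies of the tautological line bundle on $\mathbb P^{m-1}$. Then
$H^i_c(E)=0$ for $i<2k$, in particular for $i\leq 3$. Since
$D_k\setminus\{0\}$ is the complement of the zero section of $E$, we get
$H^3_c(D_k)\cong H^3_c(D_k\setminus\{0\})\cong H^2(\mathbb P^{m-1})$.
\end{proof}

\begin{Definition}
A graph $G$ with $n$ vertices is {\em $d$-exact} if $\ara J_m(G)\leq mn-d$ and
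$H^d_c(X(G))\neq0$.
\end{Definition}

By Lemma~\ref{cohomology}(a), a $d$-exact graph satisfies $\ara J_m(G)=mn-d$.
The graph without vertices, for which $X(G)$ is a point, is $0$-exact.

A vertex of $G$ is called {\em free} if it belongs to only one maximal clique.
We write $k(F)$ for the number of free vertices in the maximal clique $F$.

\begin{Proposition}\label{reduction}
Let $F_1,\ldots,F_s$, $s\geq1$, be distinct maximal cliques of $G$, and let
$G'$ be obtained from $G$ by deleting all vertices of
$F_1\cup\cdots\cup F_s$. Suppose that $G'$ is $d$-exact and that
$k(F_i)\geq d+3$ for all $i$. Then $G$ is $(d+3s)$-exact, and
$\alpha(G)=\alpha(G')+s$.
\end{Proposition}

\begin{proof}
Let $C_i$ be the set of free vertices of $F_i$, let $k_i=|C_i|$, and let $B$ be
the set of vertices of $F_1\cup\cdots\cup F_s$ which lie in no $C_i$. Let $n'$
be the number of vertices of $G'$, and put $u=k_1+\cdots+k_s+n'$ and $e=d+3s$.
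The sets $C_i$ are disjoint, and all neighbours of a vertex of $C_i$ lie in
$C_i\cup B$. Thus an independent set of $G'$ can be enlarged by one vertex from
each $C_i$. Since an independent set contains at most one vertex of each $F_i$,
the formula for $\alpha(G)$ follows.

We view $S$ as an algebra over $A=K[x_{ij}: j\in B]$. A prime $\mathfrak p$ of
$A$ determines vectors $v_j\in L^m$ for $j\in B$, where
$L=\kappa(\mathfrak p)$. The fibre of $J_m(G)$ over $\mathfrak p$ is an ideal
in $mu$ variables over $L$. If $v_i$ and $v_j$ are independent for some edge
$\{i,j\}\subset B$, it is the unit ideal. Otherwise it is a sum
$I_1+\cdots+I_s+I'$ of ideals in disjoint sets of variables, corresponding to
$C_1,\ldots,C_s$ and $G'$. For each $i$ there are two possibilities.
\begin{enumerate}
\item[(i)] $v_j=0$ for all $j\in F_i\cap B$. Then $I_i$ is the ideal of all
$2$-minors of a generic $m\times k_i$-matrix.
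\item[(ii)] The $v_j$ with $j\in F_i\cap B$ span a line. Then $I_i$ is
generated by the $(m-1)k_i$ linear forms which express that the columns in
$C_i$ lie on this line. Indeed, the minors of these columns belong to the ideal
of these linear forms.
\end{enumerate}
In both cases $\ara I_i\leq mk_i-3$, by (\ref{bs}) and because $k_i\geq 3$.

We claim that every fibre has arithmetical rank at most $r=mu-e$. Since
$r\geq mk_1-3-d\geq(m-1)k_1\geq1$, this holds for the unit ideal. If all $v_j$
vanish, then $I'$ is the extension of $J_m(G')$, so that $\ara I'\leq mn'-d$,
and the claim follows. If some $v_j$ is non-zero, then (ii) occurs for at least
one $i$. For this $i$ we have $\ara I_i\leq mk_i-k_i\leq mk_i-3-d$, while
$\ara I'\leq mn'$ by the theorem of Eisenbud--Evans. This proves the claim. Now
Theorem~\ref{family} yields
\[
\ara J_m(G)\leq r+m|B|=mn-e.
\]

It remains to show that $H^e_c(X(G))\neq0$. Consider the projection
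$\pi\colon X(G)\to(\bar K^m)^B$. Its fibre over the origin is
\[
X_0=D_{k_1}\times\cdots\times D_{k_s}\times X(G'),
\]
and $H^e_c(X_0)\neq0$ by Lemma~\ref{cohomology}(b) and the K\"unneth formula.
Any other non-empty fibre is a product $Y_1\times\cdots\times Y_s\times Y'$,
where each $Y_i$ is $D_{k_i}$ or $\bar K^{k_i}$, and at least one $Y_i$ is of
the second kind. Hence its groups $H^j_c$ vanish for $j<3(s-1)+2(d+3)$, in
particular for $j\leq e+1$. By base change and the Leray spectral sequence,
$H^{e+1}_c(X(G)\setminus X_0)=0$. Therefore the restriction map
$H^e_c(X(G))\to H^e_c(X_0)$ is surjective, as desired.
\end{proof}

\begin{Theorem}\label{main}
Let $G$ be a graph on $[n]$ in which every vertex belongs to a maximal clique
with at least three free vertices. Then, for all $m\geq2$ and every field $K$,
\[
\ara J_m(G)=mn-3\alpha(G).
\]
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{reduction} to the set of all maximal cliques with at
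least three free vertices. Then $G'$ has no vertices, so $d=0$ and
$s=\alpha(G)$.
\end{proof}

Every graph is an induced subgraph of a graph as in Theorem~\ref{main}: cover
its vertices by cliques in any way, and enlarge each of these by three or more
new vertices. The number three cannot be lowered. Indeed, if $G$ consists of
three triangles with a common vertex, then $2n-3\alpha(G)=5$, whereas $J_G$ has
a minimal prime of height $6$.

A {\em block graph} is a chordal graph in which two distinct maximal cliques
share at most one vertex. For connected block graphs it is shown in
\cite[Theorem 1.1]{EHH} that $\pd S/J_G=n-1$, and that $J_G$ is
Cohen--Macaulay if and only if no vertex lies in three maximal cliques. By
\cite[Theorem 3.1]{EHH}, all connected closed graphs with Cohen--Macaulay
binomial edge ideal are of this type.

\begin{Corollary}\label{block}
Let $G$ be a connected block graph on $[n]$ with maximal cliques
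$F_1,\ldots,F_s$, and assume that $k(F_i)\geq3$ for all $i$. Then
$\ara J_G=2n-3s$. If $J_G$ is Cohen--Macaulay, then
\[
\ara J_G-\height J_G=\sum_{i=1}^s\bigl(k(F_i)-2\bigr).
\]
\end{Corollary}

\begin{proof}
The first formula is Theorem~\ref{main}. In the Cohen--Macaulay case
$\height J_G=n-1$, and $G$ has exactly $s-1$ vertices which are not free. Thus
$n+1=s+\sum_ik(F_i)$, and the second formula follows.
\end{proof}

\section{Chordal graphs and blow-ups of graphs}

Let $H$ be a graph on $[h]$ and $t=(t_1,\ldots,t_h)$ a vector of positive
integers. The {\em blow-up} $H[t]$ is obtained by replacing each vertex $u$ by
a clique $C_u$ with $t_u$ vertices, and joining all vertices of $C_u$ to all
vertices of $C_w$ whenever $\{u,w\}$ is an edge of $H$. It has
$n=t_1+\cdots+t_h$ vertices, and $\alpha(H[t])=\alpha(H)$. The complete graphs
are the blow-ups of a single vertex.

\begin{Theorem}\label{chordal}
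Let $H$ be a chordal graph, and assume that $t_u\geq3\alpha(H)$ for all $u$.
Then, for all $m\geq2$ and every field $K$,
\[
\ara J_m(H[t])=mn-3\alpha(H).
\]
\end{Theorem}

\begin{proof}
We show by induction on $h$ that $H[t]$ is $3\alpha(H)$-exact. The case $h=0$
is clear. If $h>0$, then by Dirac's theorem \cite{D} the graph $H$ has a free
vertex $u$. Let $H'$ be obtained from $H$ by deleting $u$ and its neighbours.
Then $H'$ is chordal and $\alpha(H')=\alpha(H)-1$. The clique $C_u$ together
with its neighbours is a maximal clique $F$ of $H[t]$, and all vertices of
$C_u$ are free. Deleting $F$ leaves a blow-up of $H'$, which is
$3\alpha(H')$-exact by induction. Since $k(F)\geq t_u\geq3\alpha(H')+3$,
Proposition~\ref{reduction} with $s=1$ completes the proof.
\end{proof}

For an arbitrary graph the answer still has the same shape.

\begin{Theorem}\label{stable}
Let $H$ be any graph on $[h]$, and fix $m\geq 2$ and $K$. There exists an
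integer $d\leq(2m-1)h$ such that
\[
\ara J_m(H[t])=mn-d
\]
whenever all $t_u$ are sufficiently large.
\end{Theorem}

\begin{proof}
Set $\delta(t)=mn-\ara J_m(H[t])$ and $b=(2m-1)h$. We prove the following two
statements, where $\varepsilon_u$ denotes the $u$-th unit vector.
\begin{enumerate}
\item[(a)] $\delta(t+\varepsilon_u)\geq\min\{\delta(t),t_u\}$ for all $t$ and
$u$.
\item[(b)] If $t_u>b$ for all $u$, then $\delta(t)\leq b$.
\end{enumerate}
Together they say that, in the range where all $t_u>b$, the function $\delta$
is bounded by $b$ and non-decreasing in each variable. It attains its maximum
$d$ in this range at some $t^0$, and is then equal to $d$ for all $t\geq t^0$.

(a) Let $A$ be the polynomial ring in the $m$ variables of the vertex which is
added to $C_u$. A prime of $A$ determines a vector $v$. If $v=0$, the fibre of
$J_m(H[t+\varepsilon_u])$ is an extension of $J_m(H[t])$. If $v\neq0$, the
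fibre contains the linear forms which force the columns of $C_u$, and those of
all neighbours of $C_u$, to lie on the line spanned by $v$. These forms
generate all minors of the fibre which involve a column of $C_u$. So the fibre
is generated by $(m-1)t_u$ linear forms together with an ideal in the
$m(n-t_u)$ variables outside $C_u$. By the theorem of Eisenbud--Evans its
arithmetical rank is at most $mn-t_u$. Now (a) follows from
Theorem~\ref{family}.

(b) For $W\subset[h]$, let $X_W$ be the set of points of $X=X(H[t])$ for which
$C_u$ carries a non-zero vector exactly when $u\in W$. Let $c(W)$ be the number
of connected components of the restriction of $H$ to $W$. At a point of $X_W$,
the vectors belonging to one such component span a line. In this way $X_W$
becomes a Zariski locally trivial bundle over $(\mathbb P^{m-1})^{c(W)}$ with
fibre $\prod_{u\in W}(\bar K^{t_u}\setminus\{0\})$.

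The cohomology with compact support of $\bar K^{t_u}\setminus\{0\}$ is
one-dimensional in degrees $1$ and $2t_u$ and zero otherwise. Hence, in degrees
at most $b+1$, that of the fibre is one-dimensional and sits in degree $|W|$.
The base is simply connected, so that
\[
H^i_c(X_W)\cong H^{i-|W|}\bigl((\mathbb P^{m-1})^{c(W)}\bigr)
\qquad\text{for } i\leq b+1 .
\]
Since $|W|+2(m-1)c(W)\leq b$, we get $H^{b+1}_c(X_W)=0$ and
\[
\sum_{i\leq b}(-1)^i\dim H^i_c(X_W)=(-1)^{|W|}m^{c(W)}.
\]
We adjoin the sets $X_W$ one at a time, in order of increasing $|W|$. At each
step the previous union is closed in the new one, with complement $X_W$.
Because $H^{b+1}_c(X_W)=0$, the long exact sequences can be cut off after
degree $b$. Therefore
\[
\sum_{i\leq b}(-1)^i\dim H^i_c(X)=\sum_{W\subset[h]}(-1)^{|W|}m^{c(W)}
\equiv1\pmod m .
\]
Thus $H^i_c(X)\neq0$ for some $i\leq b$, and Lemma~\ref{cohomology}(a) gives
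$\delta(t)\leq b$.
\end{proof}

The equality $d=3\alpha(H)$ may fail if $H$ is not chordal. Let $H$ be the
$4$-cycle, and let all $t_u\geq2$. Then $X=X(H[t])$ is the union of $D_n$ and
of $X_1=D_{t_1}\times D_{t_3}$ and $X_2=D_{t_2}\times D_{t_4}$, and
$X\setminus D_n$ is the disjoint union of the open sets $X_i\setminus D_n$.
Since $H^3_c(X_i)=0$, the one-dimensional space $H^3_c(X_i\cap D_n)$ embeds
into $H^4_c(X_i\setminus D_n)$. Hence $\dim H^4_c(X\setminus D_n)\geq2$. As
$\dim H^3_c(D_n)=1$, it follows that $H^4_c(X)\neq0$. So $d\leq4$, while
$3\alpha(H)=6$.

\section{Classes of graphs with smallest possible arithmetical rank}

In this section $m=2$. We write $x_i,y_i$ for the entries of the $i$-th column
and $f_{ij}=x_iy_j-x_jy_i$. If $G$ is connected, then $J_G$ has a minimal prime
of height $n-1$, see \cite{HHHKR}. Moreover $J_G$ has a squarefree initial
ideal, and therefore $\pd S/J_G\leq\ara J_G$ by \cite[Proposition 3.6]{CV} and
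\cite{L}, as explained in \cite[Section 1]{K2}. Thus
\begin{equation}\label{chain}
n-1\leq\pd S/J_G\leq\ara J_G .
\end{equation}
For trees we have equality. The next result shows that equality persists when
the vertices of a tree are replaced by arbitrary $2$-edge-connected graphs,
provided there are enough bridges. A {\em bridge} is an edge which lies on no
cycle.

\begin{Theorem}\label{bridges}
Let $G$ be a connected graph on $[n]$. Suppose that to each vertex lying on a
cycle one can assign a bridge containing it, in such a way that distinct
vertices receive distinct bridges. Then $\ara J_G=n-1$ and $\depth S/J_G=n+1$.

Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $J_G$ is unmixed;
\item[{\em (b)}] $J_G$ is Cohen--Macaulay;
\item[{\em (c)}] $J_G$ is a set-theoretic complete intersection.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $b$ be the number of bridges. Remove them, and let $H_1,\ldots,H_p$ be the
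connected components with more than one vertex of the resulting graph. Their
vertices are precisely those lying on a cycle. If $H_j$ has $h_j$ vertices,
then $n-1=b+\sum_j(h_j-1)$.

By Lemma~\ref{whisker} below, the binomials of $H_j$ and of the $h_j$ bridges
assigned to its vertices are generated up to radical by $2h_j-1$ polynomials.
Together with the binomials of the remaining $b-\sum_jh_j$ bridges we obtain
$n-1$ polynomials which generate $J_G$ up to radical. Now (\ref{chain}) and the
Auslander--Buchsbaum formula give the first assertion. Each of (a), (b), (c) is
then equivalent to $\height J_G=n-1$.
\end{proof}

\begin{Lemma}\label{whisker}
Let $H$ be a graph on $[h]$, where $2\leq h\leq n$, and let $q_i\in(x_i,y_i)S$
for $i=1,\ldots,h$. Then $\ara\bigl(J_H+(q_1,\ldots,q_h)\bigr)\leq2h-1$.
\end{Lemma}

\begin{proof}
The construction is in the spirit of Schmitt and Vogel \cite{SV}. We consider
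complete multipartite graphs $B$ on subsets of $[h]$ with at least two parts,
and identify them with their edge sets. If $B$ has $t$ vertices and $c$ parts,
we put
\[
w(B)=2h+1-t-c\qquad\text{and}\qquad\pi_B=\prod_{\{i,j\}\in B,\ i<j}f_{ij}.
\]
Then $1\leq w(B)\leq 2h-3$. If $B\subsetneq B'$, then $w(B)>w(B')$. Indeed,
every vertex of $B$ is a vertex of $B'$, and the parts of $B'$ induce a
refinement of the partition of $B$. So neither $t$ nor $c$ decreases, and if
both stay the same then $B=B'$.

Let $g_k$ be the sum of the $\pi_B$ with $w(B)=k$ for which $B$ contains an
edge of $H$. Let $e_j$ be the $j$-th elementary symmetric polynomial in
$q_1,\ldots,q_h$, with $e_j=0$ for $j>h$. The polynomials
\[
F_k=g_k+e_{2h-k},\qquad k=1,\ldots,2h-1,
\]
belong to $J_H+(q_1,\ldots,q_h)$. Let $v=(v_1,\ldots,v_n)$ be a common zero of
them over $\bar K$.

Suppose that $f_{ij}(v)\neq0$ for some edge of $H$. The pairs
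$\{i,j\}\subset[h]$ with $f_{ij}(v)\neq0$ form a complete multipartite graph
$B$, whose $t$ vertices are the $i\in[h]$ with $v_i\neq0$, and which has
$c\geq2$ parts. Let $k=w(B)$. We have $\pi_{B''}(v)\neq0$ only if
$B''\subset B$, and hence $g_k(v)=\pi_B(v)\neq0$. On the other hand, at most
$t$ of the $q_i(v)$ are non-zero, and $2h-k=t+c-1>t$. So $e_{2h-k}(v)=0$ and
$F_k(v)\neq0$, a contradiction.

Thus $J_H$ vanishes at $v$, and so do all $g_k$. Then
$e_1(v)=\cdots=e_h(v)=0$, which means that all $q_i$ vanish at $v$.
\end{proof}

Theorem~\ref{bridges} applies in particular to the graph obtained from any
connected graph by attaching a leaf to each vertex. For a complete graph with a
leaf at each vertex, $J_G$ is Cohen--Macaulay by \cite[Theorem 1.1]{EHH}, and
hence a set-theoretic complete intersection. If each leaf is replaced by a
triangle all of whose vertices are joined to the point of attachment, $J_G$
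remains Cohen--Macaulay, but by Theorem~\ref{main} it is no longer a
set-theoretic complete intersection.

Between these two situations lie the cliques with exactly two free vertices,
and here our methods do not decide the question. Let $G$ consist of two
triangles with a common vertex. Then $J_G$ is Cohen--Macaulay of height $4$.
A triangle with a pendant edge is defined by three equations, see
\cite[Section 3]{K2}, so $\ara J_G$ is $4$ or $5$. We do not know which value
is correct.

\end{document}
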